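# Majority polymorphisms give constant-factor FPT approximations, with a dichotomy for equations over finite rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that MinCSP(Γ), parameterized by the number of violated constraints, has a constant-factor FPT approximation for every finite-domain language Γ with a majority polymorphism. Conversely, a near-unanimity polymorphism of the core is necessary unless FPT = W[1]. The two results give a complete dichotomy for languages with a Maltsev polymorphism. This settles the classification of two-variable linear equations over finite commutative rings, posed by Dabrowski, Jonsson, Ordyniak, Osipov and Wahlström. We also show that the approximable rings are not exactly the Helly rings, answering their question.

## 1. Introduction

A *language* Γ is a finite set of relations on a finite set D. An instance of MinCSP(Γ) is a multiset of constraints over Γ and an integer k. An *FPT C-approximation* runs in time f(k)n^{O(1)}. It either finds an assignment violating at most Ck constraints, or correctly reports that every assignment violates more than k. We call Γ *approximable* if such an algorithm exists for some constant C.

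A *polymorphism* is an operation on D that preserves every relation of Γ when applied coordinatewise. An operation of arity at least 3 is *near-unanimity* (NU) if it returns a whenever all but at most one of its arguments equal a. A *majority* operation is a ternary NU operation. A *Maltsev* operation satisfies p(a,b,b) = p(b,b,a) = a.

The *core* of Γ is its restriction to a smallest image of a unary polymorphism. Passing to the core preserves the optimum of every instance. It also preserves the existence of each kind of polymorphism just defined.

### Previous results

On the Boolean domain, approximability is classified by Bonnet, Egri and Marx [2], together with the hardness of Nearest Codeword [3]. Exact fixed-parameter tractability is classified in [4]. On larger domains, algorithms are known for particular languages with a majority polymorphism, such as permutation constraints [5] and 0/1/all constraints [6].

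Dabrowski et al. [7] proposed Min-2-Lin(R) as a necessary step towards a finite-domain classification. Its constraints are equations au + bv = c over a finite commutative ring R. Call R *Helly* if any three pairwise intersecting cosets of annihilators of single elements have a common point. They proved approximability for direct sums of *Bergen rings*, a subclass of the Helly rings, and hardness for non-Helly rings. They asked whether the approximable rings are exactly the Helly rings. Their 2026 paper [8] determines the optimal ratio for R = ℤ_q under ETH: it is the number of distinct prime factors of q.

### New results

**Theorem 1.** If the core of Γ has a majority polymorphism, then MinCSP(Γ) has a deterministic constant-factor approximation running in time 2^{2^{O(k)}} n^{O(1)}. All constants depend only on Γ.

**Theorem 2.** If the core of Γ has no NU polymorphism, then Γ is not approximable unless FPT = W[1].

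**Theorem 3.** Assume FPT ≠ W[1]. A language with a Maltsev polymorphism is approximable if and only if its core has a majority polymorphism. In particular, for every finite ring R with identity, Min-2-Lin(R) is approximable if and only if some majority operation on R preserves all relations au + bv = c.

**Theorem 4.** There is a finite commutative Helly ring R for which Min-2-Lin(R) is not approximable unless FPT = W[1].

The criterion in Theorem 3 is decidable by finite search. By [8] and Theorem 3, the ratio in Theorem 1 must depend on Γ under ETH. For general languages, our results leave open the non-Boolean cores that have an NU polymorphism but no majority polymorphism.

### Method and credit

We start from the idea of Kim, Masařík, Pilipczuk, Sharma and Wahlström [1, §3.2 and §5]. They replace each deletable object by a *bundle* of arcs in layered copies of the input graph. A solution then becomes a directed cut that meets few bundles, even when the obstructions are closed walks.

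We index the layers by sets of values. Our bundles have constant size, so paying for each arc separately loses only a constant factor. We therefore need neither their restrictions on bundles nor flow-augmentation itself. The closed-walk obstructions become instances of Directed Symmetric Multicut, the problem singled out in [1]. We remove them in a constant number of rounds, after which one minimum cut suffices.

Section 3 uses absorption in the sense of Barto and Kozik [9], and a level argument modelled on Dalmau and Krokhin [10]. Our conflicts are inspired by the weak consistency notions of Kozik [11] and Brady [12]. Section 4 uses sampling of important cuts [13, 14] and is a directed relative of the balanced subgraph covering of [8]. Theorem 2 is a parameterized counterpart of a result in [15]. Reducing from gap exact cover goes back to [16].

## 2. Networks

In Sections 2–5, Γ has a majority polymorphism m, which acts on tuples coordinatewise. For A ⊆ B ⊆ D^r, write **A ◁ B** if m maps every triple from B with at least two entries in A into A. Here r ranges from 1 to the largest arity in Γ.

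**Lemma 5.** The polymorphism m can be chosen so that ◁ is transitive.

*Proof.* Choose m to maximize the number of pairs A ◁ B. Define a polymorphism m′(x,y,z) = m(r_x, r_y, r_z), where

- o = m(x,y,z);
- s_x = m(y,z,o), s_y = m(x,z,o), s_z = m(x,y,o);
- r_x = m(x,s_y,s_z), r_y = m(y,s_x,s_z), r_z = m(z,s_x,s_y).

Let A ◁ B ◁ C, with x,y ∈ A and z ∈ C. Then o, s_x, s_y ∈ B and s_z ∈ A. Hence r_x, r_y ∈ A and r_z ∈ B, so m′(x,y,z) ∈ A. The other two positions are symmetric. Thus A ◁ C holds with respect to m′.

Taking A = B shows that every pair for m is also a pair for m′. In particular m′ is a majority operation, as {a} ◁ D for all a. By maximality, m and m′ have the same pairs. ∎

A **network** J is a finite undirected graph with the following data. Each vertex x has a domain D_x ⊆ D^r, for some r, closed under m. Each edge xy has a relation R_{xy} = R_{yx}^{-1} ⊆ D_x × D_y, closed under m. In both directions we require

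  {b : (a,b) ∈ R_{xy}} ◁ D_y for all a ∈ D_x.  (1)

A *solution* assigns a value to each vertex and satisfies all edges. A *restriction* replaces the domains by subsets closed under m and restricts the relations accordingly. Restrictions and induced subnetworks J[V′] are networks.

**The network of an instance.** The vertices are the constraints. The domain of a constraint is its set of satisfying tuples, respecting repeated variables. Any two constraints are joined by the relation "agree on all shared variables". Condition (1) holds because m is a majority operation. A set V′ of constraints is satisfiable exactly when J[V′] has a solution.

**Walks.** A *realization* of a walk assigns a value to each position so that every step satisfies its relation. Different visits to a vertex may receive different values. Walks of length zero are allowed. A network is *walk-consistent* if every walk has a realization.

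Write w⁻¹ for the reverse of w, and Aw for the set of final values of realizations of w that start in A. Let dom(w) be the set of initial values of realizations of w. Realizations are closed under m, so

  A ◁ B implies Aw ◁ Bw.  (2)

Let w⁻ be w without its last edge. By (1) and (2), every value c at the end of w satisfies

  {c}w⁻¹ ◁ dom(w⁻).  (3)

**The layered digraph.** A *node* is a pair (x,A) with A ⊆ D_x. We often write just A. The node is *full* if A = D_x. An assignment s *satisfies* it if s(x) ∈ A.

The digraph N(J) has an arc (x,A) → (y,Ae) for each edge e traversed from x to y. The nodes reachable from A are the sets Aw, called its *images*. A solution that satisfies a node satisfies all its images.

- A node is *alive* if all its images are nonempty.
- A node is *conflicted* if its strong component contains two disjoint nonempty nodes at a common vertex.
- A vertex is *clean* if no node at it is both alive and conflicted.

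## 3. From walk-consistency to solutions

We show that a clean vertex can be fixed to a single value without losing walk-consistency.

Call a family of nodes *coherent* if it is closed under images and any two members at the same vertex, equal or not, intersect.

### 3.1 Paths

Let P be a network with a nonempty solution set 𝒮. Call a node (y,A) *stable* if m(a,a′,s(y)) ∈ A for all a,a′ ∈ A and s ∈ 𝒮, in every order of the arguments. Images of stable nodes are stable.

**Lemma 6.** If the graph of P is a path, then every coherent family 𝒯 of stable nodes is satisfied by a solution.

*Proof.* Call a vertex *free* if its domain has more than one value. Take a counterexample with the fewest free vertices and, subject to that, with 𝒯 minimal.

Some two members X,Y of 𝒯, possibly equal, are not jointly satisfied by any solution. Otherwise a minimal unsatisfiable subfamily has at least three members. Take three solutions, each satisfying all its members but a different one. Applying m to them satisfies the whole subfamily by stability, a contradiction.

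If one of X,Y is an image of the other, replace it by the other. By minimality, 𝒯 consists of the images of X and Y. Hence the strong components Σ_X and Σ_Y of X and Y receive no arcs from the rest of 𝒯. In particular 𝒯 ∖ Σ_X is coherent, so some z ∈ 𝒮 satisfies it.

*Claim: Σ_X has nodes at exactly the free vertices.* A nonempty node at a non-free vertex is satisfied by z. If Σ_X contained one, z would satisfy Σ_X and thus all of 𝒯.

Now suppose that Σ_X has no node at a free vertex h. Then every member of 𝒯 at h contains z(h). Restrict D_h to {z(h)}. Let 𝒯′ consist of the members of 𝒯 away from h, together with the nodes {z(h)}w for walks w from h that do not return to h. In the restricted network, 𝒯′ is closed under images and its members are stable.

Two nodes of the second kind at one vertex intersect, because z satisfies both. A member T of 𝒯 meets {z(h)}w, because Tw⁻¹ is a member of 𝒯 at h. So 𝒯′ is coherent. There are fewer free vertices, so some solution satisfies 𝒯′, and hence 𝒯. This contradiction proves the claim.

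The claim also holds for Σ_Y. Since Σ_X is strongly connected, the free vertices form a subpath P°, with ends i and j. A solution of P° that satisfies one node of Σ_X satisfies all of them, and likewise for Σ_Y.

Let K_i ◁ D_i be the set of values compatible with the unique value of the outer neighbour of i. Put K_i = D_i if there is no such neighbour. Define K_j in the same way on the other side. The solutions of P correspond to the solutions of P° that satisfy K_i and K_j.

Take a node of Σ_X at j. Its image along the path to i, and on to the outer neighbour if there is one, is nonempty. So P° has a solution s₁ satisfying X and K_i. Symmetrically, it has a solution s₂ satisfying X and K_j. Then s_X = m(s₁,s₂,z) satisfies K_i and K_j, and it satisfies X by stability. Thus s_X ∈ 𝒮. Obtain s_Y ∈ 𝒮 satisfying Y in the same way.

Finally, the image at j of a node of Σ_X at i meets every node of Σ_Y at j. So P° has a solution s₃ satisfying X and Y. Then m(s₃,s_X,s_Y) satisfies K_i, K_j, X and Y. This contradicts the choice of X and Y. ∎

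### 3.2 Fixing one vertex

Call (x,A) *convex* if A ◁ dom(v) for some walk v from x. Full nodes and singletons are convex. By (2), images of convex nodes are convex.

A *web* is a coherent family of convex nodes that contains all full nodes. Write 𝒯_x for the members of a web 𝒯 at x. Note that dom(v) ∈ 𝒯_x for every walk v from x, since it is an image of a full node.

**Lemma 7.** Let x be clean and let 𝒯 be an inclusion-maximal web. Every convex node at x that meets all members of 𝒯_x belongs to 𝒯_x.

*Proof.* Among the counterexamples choose A such that every counterexample reachable from A can reach A. Each image Aw meets every T ∈ 𝒯 at its vertex, because A meets Tw⁻¹. In particular A is alive.

By maximality, we cannot add all images of A to 𝒯. Hence two images Aw and Aw′ at one vertex are disjoint. Then B = Aw(w′)⁻¹ is disjoint from A. The node B is convex and meets all members of 𝒯_x. It is not in 𝒯_x, because it misses A. So B is a counterexample, and it can reach A. Thus A is conflicted, a contradiction. ∎

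The *width* of a walk is the minimum, over its positions, of the number of values that its realizations take there.

**Lemma 8.** Let x be a clean vertex of a network J, let 𝒯 be a web, and let u be a walk from x. Then the sets Xu, for X ∈ 𝒯_x, have a common element.

*Proof.* We use induction on the width of u, simultaneously for all networks.

Form J′ by attaching a fresh copy of u to x as a pendant path, with the same domains and relations. Let p be its end, so p = x if u has length zero. From now on u denotes this path. Folding the path back onto the original walk maps J′ to J and commutes with taking images.

*The vertex p is clean in J′.* Suppose (p,A) is alive and conflicted. If its strong component has a node at x, folding shows that this node is alive and conflicted in J, which is impossible. Otherwise the component lies within the pendant path. As Au⁻¹ ≠ ∅, some solution of that path satisfies A. It then satisfies the whole component, which excludes a disjoint pair.

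The images in J′ of the members of 𝒯 and of the full nodes fold into 𝒯, so they form a web. Extend it to a maximal web 𝒯′. Every Xu belongs to 𝒯′_p, so it suffices to show that 𝒯′_p has a common element.

Put B = dom(u⁻¹) ∈ 𝒯′_p. Choose a minimal A ∈ 𝒯′_p with A ◁ B. Suppose, for a contradiction, that A ⊄ X for some X ∈ 𝒯′_p. We first find C ∈ 𝒯′_p and a walk v_C beginning with u⁻¹ such that

  A ⊄ C, A ⊆ dom(v_C), m(C,C,dom(v_C)) ⊆ C in every argument order.  (4)

*Case 1: A ⊆ dom(u⁻¹w) for all walks w from x.* Take C = X, where X ◁ dom(v). Let w be the part of v after its first visit to x, or the trivial walk if v never visits x. A realization of the pendant path realizes every walk inside it. Therefore dom(u⁻¹w) ⊆ dom(v), and v_C = u⁻¹w satisfies (4).

*Case 2: otherwise.* Choose a shortest w such that v = u⁻¹w has A ⊄ dom(v). Since A ⊆ B, the walk w has positive length. Pick b ∈ A ∖ dom(v) and a realization γ of u⁻¹ starting at b.

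No realization of v agrees with γ at any position of the prefix u⁻¹. Otherwise splicing the two would give b ∈ dom(v). So at every position of this prefix, v realizes strictly fewer values than u⁻¹ does. Thus v has smaller width than u.

Apply the induction hypothesis to J′, p, 𝒯′ and v. It gives a value c lying in Yv for all Y ∈ 𝒯′_p. The set C = {c}v⁻¹ meets every such Y and is convex by (3). Lemma 7 gives C ∈ 𝒯′_p. Also b ∉ C. By (3) and the choice of w, the walk v_C = v⁻ satisfies (4).

In both cases (4) gives A ∩ C ◁ A. By Lemma 5, A ∩ C ◁ B, so A ∩ C is convex.

Let Y ∈ 𝒯′_p, with Y ◁ dom(v_Y). Unroll the walk v_C⁻¹v_Y into a path network P. It has a solution, because dom(v_C) and dom(v_Y) belong to 𝒯′_p and so intersect. At the junction of the two walks, every solution takes a value in dom(v_C) ∩ dom(v_Y) ⊆ B. Hence A, C and Y, placed at the junction, are stable in P. Their images in P fold into 𝒯′, so they form a coherent family. Lemma 6 gives A ∩ C ∩ Y ≠ ∅.

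As Y was arbitrary, Lemma 7 gives A ∩ C ∈ 𝒯′_p. This contradicts the minimality of A. So the nonempty set A lies in every member of 𝒯′_p. ∎

**Lemma 9.** If J is walk-consistent and x is clean, then D_x can be restricted to a singleton so that the network remains walk-consistent.

*Proof.* By walk-consistency, the images of the full nodes form a web. Extend it to a maximal web 𝒯. Lemma 8, with the trivial walk, gives a common element a of 𝒯_x. By Lemma 7, {a} ∈ 𝒯_x. Hence {a}w ≠ ∅ for every walk w from x, and a ∈ {a}w if w is closed. To realize a walk in the restricted network, split it at its visits to x and realize each piece with value a at x. ∎

### 3.3 A constant number of rounds suffices

Let J′ be a restriction of J, with domains D′_x. Say that J′ *resolves* J if, whenever (x,A) is conflicted in J, the node (x, A ∩ D′_x) is not alive in J′. New conflicts may appear in J′.

**Proposition 10.** Let J₀ have domains of size at most d, and put t = 2^d. Suppose that J_{j+1} resolves J_j for all 0 ≤ j < t, and that J_t is walk-consistent. Then J₀ has a solution.

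*Proof.* Let D_x^j be the domain of x in J_j. Let M_j(x) be the family of sets A ⊆ D_x^0 such that A ∩ D_x^j is not alive in J_j. These families contain ∅ and increase with j. So for every x there is j < t with M_j(x) = M_{j+1}(x). For that j, the vertex x is clean in J_j, because J_{j+1} resolves J_j.

Process j = t−1, …, 0. We keep some vertices fixed to single values, such that J_j with these vertices fixed is walk-consistent. Call this network J_j^*. Decreasing j only enlarges the other domains, so it preserves the invariant.

An unfixed vertex x that is clean in J_j is also clean in J_j^*. To see this, suppose a node at x is alive and conflicted in J_j^*. If its strong component has a node at a fixed vertex, that node is nonempty and hence full. The disjoint pair then consists of images of a full node, contradicting walk-consistency. Otherwise the component is strongly connected in N(J_j) as well. The node is then alive and conflicted in J_j, again a contradiction.

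At stage j, use Lemma 9 to fix, one at a time, all unfixed vertices that are clean in J_j. At the end every vertex is fixed. The fixed values form a solution, since every walk of length one has a realization. ∎

## 4. Locally small symmetric multicuts

Let G be an n-vertex digraph with a collection of *request pairs* of distinct vertices. A closed walk is *bad* if it contains both vertices of a request pair. A *symmetric multicut* is a set of vertices, or of arcs, meeting every bad closed walk. Write δ(S) for the set of arcs leaving S.

In our application the smallest multicut may be huge. We need one that is small inside an unknown set S.

**Lemma 11.** Given G and ℓ ≥ 1, one can list vertex symmetric multicuts in time 2^{2^{O(ℓ)}} n^{O(1)} with the following property. If |δ(S)| ≤ ℓ and G[S] has no bad closed walk, then some listed K has |K ∩ S| ≤ 2ℓ.

We use four known tools.

**(T1)** Let y ≥ 0 be arc lengths under which every bad closed walk has length at least 1. In polynomial time one can compute a convex combination of polynomially many arc symmetric multicuts in which each arc e has total weight O(log² n)·y_e. This is the LP rounding of Klein, Plotkin, Rao and Tardos [17], combined with the decomposition theorem of Carr and Vempala [18].

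**(T2)** In time j^{O(j)} n^{O(1)} one can find a vertex symmetric multicut of size at most 2j, or conclude that none has size at most j [19].

**(T3)** For a universe of size N and integers a,b, one can construct a family of (a+b)^{O(a)} log N subsets, in time polynomial in N and this number. For all disjoint A,B with |A| ≤ a and |B| ≤ b, some member contains A and avoids B [5].

**(T4)** Let T be a vertex set and v ∉ T. Consider the sets R ∋ v that avoid T and whose vertices are all reachable from v in G[R]. Call such an R *important* if no such R′ ⊋ R has |δ(R′)| ≤ |δ(R)|. At most 4^ℓ important sets have |δ(R)| ≤ ℓ, and they can be listed in time 4^ℓ n^{O(1)} [20, Ch. 8].

*Proof of Lemma 11.* The algorithm tries all choices in Steps 1–3. Fix S; we show that some sequence of choices works for it.

**Step 1: a polylogarithmic bound.** Compute lengths y of minimum total value that satisfy the condition in (T1). This is a linear program with a shortest-path separation oracle.

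Every bad closed walk that meets S uses an arc of δ(S). So y stays feasible if we set it to 0 inside S and to 1 on δ(S). By optimality, the arcs with tail in S have total length at most ℓ.

Choose a multicut from (T1), and let K₀ be the set of tails of its arcs. Then K₀ is a vertex symmetric multicut. For some choice, |K₀ ∩ S| ≤ g, where g = O(ℓ log² n).

**Step 2: choosing sinks.** For the analysis, put T* = K₀ ∖ S. Let S′ ⊇ S be maximal subject to S′ ∩ T* = ∅ and |δ(S′)| ≤ ℓ. Let H be the set of heads of the arcs of δ(S′).

Define T₀ ⊆ T* as follows. Put each b ∈ H ∩ T* into T₀. For b ∈ H ∖ T*, the maximality of S′ and Menger's theorem give ℓ+1 arc-disjoint paths from S′ ∪ {b} to T*. Put their ends into T₀. Then |T₀| ≤ ℓ(ℓ+1).

Using (T3), choose T ⊆ K₀ that contains T₀ and avoids K₀ ∩ S. Then T ∩ S′ = ∅, and the choice of T₀ ensures:

  if X ⊇ S′, X ∩ T = ∅ and |δ(X)| ≤ ℓ, then X ∩ H = ∅.  (5)

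**Step 3: covering S′.** For v ∉ T, let 𝓘_v be the family of cuts δ(R) of size at most ℓ with R important for v. Put 𝓘_v = ∅ for v ∈ T.

*For v ∈ S′, some member of 𝓘_v is a subset of δ(S′).* Let R be the set reachable from v in G[S′], so δ(R) ⊆ δ(S′). Take an important R′ ⊇ R with |δ(R′)| ≤ |δ(R)|. We have

  δ(S′ ∪ R′) ⊆ (δ(S′) ∖ δ(R)) ∪ δ(R′),

and the right side has at most ℓ arcs. By (5), R′ avoids H. Hence R′ ⊆ S′, and so R′ = R.

*For b ∈ H, no member of 𝓘_b is a subset of δ(S′).* If δ(R) were such a member, then S′ ∪ R would contradict (5).

Apply (T3) to the universe ⋃_v 𝓘_v. Choose a subfamily that contains the at most 2^ℓ members that are subsets of δ(S′), and avoids the at most ℓ4^ℓ members of ⋃_{b∈H} 𝓘_b. Let U be the set of vertices v for which 𝓘_v meets this subfamily. Then S′ ⊆ U and U ∩ H = ∅.

**Step 4: the output.** For each strong component Q of G[U], run (T2) on G[Q] for j = 0, …, ℓ. Let K_Q be the first multicut found, or Q if none is found. Output

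  K = (V(G) ∖ U) ∪ ⋃_Q K_Q.

This is a symmetric multicut for every sequence of choices.

For the choices described above, no arc of G[U] leaves S′. So each Q lies inside S′ or is disjoint from it. A bad closed walk in G[S′] meets K₀ ∩ S′ ⊆ S, and hence contains the tail of an arc of δ(S). The optimum values of the components inside S′ therefore sum to at most ℓ. This gives |K ∩ S| ≤ |K ∩ S′| ≤ 2ℓ.

The number of choices is n^{O(1)} · (ℓ log n)^{O(ℓ²)} · 2^{2^{O(ℓ)}}. Since ℓ² log log n ≤ ℓ⁴ + (log log n)², this is within the claimed bound. ∎

## 5. The algorithm

Let d bound the domain sizes, and put c = 2^{d(2d+1)}. The *cost* of a network is the least number of vertices whose deletion leaves a network with a solution.

**Lemma 12.** Given J and k ≥ 1, one can list restrictions J′ of J in time 2^{2^{O(k)}} n^{O(1)} such that:

(a) J′[V′] resolves J[V′], for every listed J′ and every vertex set V′;

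(b) if J has cost at most k, then some listed J′ has cost at most (2c+1)k.

*Proof.* A *label* at a vertex y is a tuple ν = (y; W, X₁, …, X_{2d}), where W and the X_i are subsets of D_y and D_y ∖ W is closed under m. Each vertex has at most c labels. Build a digraph G as follows.

- Each label ν gives an arc ν⁻ → ν⁺. The arcs of the labels at y form the bundle of y.
- For an edge e from y to y′, and labels ν at y and ν′ at y′, add the arc ν⁺ → ν′⁻ if We ⊆ W′ and X_i e ⊆ X′_i for all i.
- For distinct labels ν, ν′ at one vertex, make {ν⁺, ν′⁺} a request pair if W ⊆ ⋃_i (X_i △ X′_i).

Apply Lemma 11 with ℓ = ck. For each listed K, define J′ by removing W from D_y whenever K contains ν⁻ or ν⁺ for a label ν = (y; W, …). The new domains are intersections of sets closed under m, so J′ is a restriction.

*Proof of (b).* Let β be a solution of J − Z, where |Z| ≤ k. Let S contain ν⁻ for every label at a vertex of Z. Let it also contain ν⁻ and ν⁺ for every label (y; W, …) with y ∉ Z and β(y) ∈ W. Only arcs in the bundles of Z leave S, so |δ(S)| ≤ ck.

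A closed walk of positive length in G[S] uses no label at Z. For each i, the statement "β(y) ∈ X_i" propagates along its arcs. So its truth value is constant along the closed walk. At a request pair, β(y) ∈ W would lie in some X_i △ X′_i, which is impossible. Thus G[S] has no bad closed walk.

Some listed K therefore has |K ∩ S| ≤ 2ck. The corresponding J′ loses the value β(y) at no more than 2ck vertices outside Z. Deleting these vertices and Z proves (b).

*Proof of (a).* Let (x,A) be conflicted in J[V′]. There are disjoint nonempty sets A₁, A₂ at a vertex y, and walks r, p, q in J[V′], with

  Ar = A₁, A₁p = A₂, A₂q = A₁.

Choose h ≥ 1 so that the binary relation E defined by the walk (pq)^h satisfies E∘E = E. This is possible because there are finitely many relations on D_y. Write aE for {a}(pq)^h, and put

  L = {a ∈ D_y : aE ∩ aEp ≠ ∅}, W₀ = {a ∈ D_y : aE ∩ L = ∅}.

The set L is closed under m, since it is a projection of the intersection of two relations closed under m.

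If b ∈ aE ∩ L, then bE ⊆ aE, and so a ∈ L. Hence D_y ∖ L ⊆ W₀. For a ∈ A₁ we have aE ⊆ A₁ and aEp ⊆ A₂, so a ∉ L. Thus A₁ ⊆ W₀.

Let X₁, …, X_{2d} list the sets aE and {a} ∪ aE for a ∈ D_y, padded with empty sets. Note that X_iE ⊆ X_i. For each splitting (pq)^{2h} = ss′ with s′ of positive length, let y_s be the end of s. Define the label

  ν_s = (y_s; W_s, X₁s, …, X_{2d}s), where W_s = D_{y_s} ∖ L(s′)⁻¹.

For trivial s we get W_s = W₀; call this label ν₀. Consecutive labels are joined by arcs of G. The last label is joined to ν₀, because D_y ∖ L ⊆ W₀ and X_iE ⊆ X_i. So the labels give a closed walk in G.

We claim that ν₀ and ν_s for s = (pq)^h p give a request pair. Let a ∈ W₀. Both aE and {a} ∪ aE have image aEp under s.

- If a ∉ aEp, then a ∈ ({a} ∪ aE) △ aEp.
- If a ∈ aEp, then a ∉ aE, since otherwise a ∈ aE ∩ L. So a ∈ aE △ aEp.

As W₀ ≠ ∅, this also shows that the two labels are distinct. The claim follows.

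The closed walk is therefore bad, so K meets it, and some W_s is removed from its domain. We have Ars = A₁s ⊆ W₀s ⊆ W_s. Hence no realization of rs in J′[V′] starts in A. This proves (a). ∎

**Proof of Theorem 1.** Pass to the core. Satisfiable instances with a majority polymorphism can be recognized and solved in polynomial time [21], so assume k ≥ 1.

Let J₀ be the network of the instance, let d be the largest number of tuples in a relation of Γ, and put t = 2^d. Apply Lemma 12 for t rounds, branching over its outputs. Use the parameter k_j = (2c+1)^j k for J_j. Each branch gives a sequence J₀, …, J_t.

In each branch, compute a minimum set of nodes of N(J_t) that meets every path from a full node to an empty node. The ends of a path may be chosen, and paths of length zero count. This is one minimum cut computation.

Suppose the cut has at most 2^d k_t nodes. Let V′ be the set of vertices with no node in it. Then J_t[V′] is walk-consistent. By Lemma 12(a) and Proposition 10, J₀[V′] has a solution. We return an assignment satisfying the constraints in V′. It violates at most

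  2^d (2c+1)^{2^d} · k

constraints. If no branch has such a cut, we reject.

Suppose the optimum is at most k. By Lemma 12(b), in some branch J_t − Z has a solution for a set Z with |Z| ≤ k_t. A solution satisfies all images of full nodes. So the at most 2^d k_t nodes at Z meet every path from a full node to an empty node, and we do not reject. Since t is constant, the running time is as claimed. ∎

## 6. Hardness

We use a theorem of Liu, Chen, Li, Lin and Zheng [22]. Unless FPT = W[1], for no constant γ can an FPT algorithm distinguish the following cases for a set system and a parameter k:

- some k pairwise disjoint sets cover the universe;
- no γk sets cover the universe.

Let Γ be a core. Call an operation f *idempotent* if f(a,…,a) = a for all a. Let π₁, π₂ be the binary projections. Define a set of triples of binary operations in the arguments x,y:

  ρ = { (f(x,y,x), f(x,x,y), f(x,y,y)) : f an idempotent ternary polymorphism }.

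The three ternary projections give

  (π₁,π₁,π₁), (π₂,π₁,π₂), (π₁,π₂,π₂) ∈ ρ.  (6)

A *Jónsson chain* is a sequence π₁ = u₀, u₁, …, u_r = π₂ with (π₁, u_{j−1}, u_j) ∈ ρ for all j. If f_j witnesses the j-th triple, then

  u₀(x,z), f₁(x,y,z), u₁(x,z), …, f_r(x,y,z), u_r(x,z)

are Jónsson terms. The polymorphism algebra then generates a congruence distributive variety [23, §II.12].

**Proposition 13.** A core Γ with no Jónsson chain is not approximable unless FPT = W[1].

*Proof.* Suppose Γ has an FPT C-approximation, with C an integer. Take sets S₁, …, S_n that together cover the universe. We build an instance with hard and soft constraints.

A *table* of arity q is a family of variables indexed by D^q. It comes with the constantly many hard Γ-constraints which say that its values form a polymorphism.

Create one unary table, whose variables o_a we call *anchors*. In every other table, the entry at (a,…,a) is the anchor o_a.

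For each set S_i create a binary table z_i. For each pair a ≠ b, add a soft copy of the anchor constraints with o_a replaced by z_i(a,b). Let σ ≥ 1 bound the number of soft constraints belonging to one set. It depends only on Γ.

For each element of the universe, let S_{i₁}, …, S_{i_r} be the sets containing it. Create binary tables u₀, …, u_r, where u₀(a,b) is o_a and u_r(a,b) is o_b. For j = 1, …, r create a ternary table. Its entries at (a,b,a), (a,a,b) and (a,b,b) are the variables z_{i_j}(a,b), u_{j−1}(a,b) and u_j(a,b), respectively. When each o_a has value a, these tables express exactly that (z_{i_j}, u_{j−1}, u_j) ∈ ρ.

Repeat every hard constraint Cσk+1 times, and run the approximation with parameter σk.

Suppose k disjoint sets cover the universe. Set o_a = a. Set z_i = π₂ for the chosen sets and z_i = π₁ for the others. For each element, let u_j switch from π₁ to π₂ at its unique chosen set. By (6), all hard constraints can be satisfied. At most σk soft constraints fail, so the algorithm returns an assignment.

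Conversely, suppose it returns an assignment. All hard constraints then hold. Since Γ is a core, the anchors define an automorphism. After composing the assignment with its inverse, we may assume o_a = a.

Let I be the set of indices i with a violated soft constraint, so |I| ≤ Cσk. Let i ∉ I and a ≠ b. The map that sends a to z_i(a,b) and fixes all other values is a unary polymorphism, hence a bijection. So z_i = π₁. An element not covered by the sets indexed by I would thus give a Jónsson chain. Hence these sets cover the universe.

We have distinguished the two cases for γ = Cσ. ∎

**Proof of Theorem 2.** Barto [24] proved that a finite language with Jónsson polymorphisms has an NU polymorphism. So a core without an NU polymorphism has no Jónsson chain, and Proposition 13 applies. ∎

## 7. Maltsev languages and rings

**Proof of Theorem 3.** Sufficiency is Theorem 1. If Γ is approximable, its core has a Jónsson chain by Proposition 13. The core also has a Maltsev polymorphism. By Pixley's theorem, a congruence distributive variety with a Maltsev term has a majority term [23, §II.12].

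The language of Min-2-Lin(R) has the Maltsev polymorphism u − v + w. It is a core, because it contains all equations u = c. ∎

**Proof of Theorem 4.** In 𝔽₂[a₁,a₂,a₃,a₄,x,y,z], let 𝔪 be the ideal generated by the variables. Put (l₁,l₂,l₃,l₄) = (x, y, z, x+y+z), and define

  R = 𝔽₂[a₁,a₂,a₃,a₄,x,y,z] / (𝔪³ + (a₁l₁, a₂l₂, a₃l₃, a₄l₄)).

We also write 𝔪 for its image in R. For a linear form v, let I_v be the ideal 𝔽₂v + 𝔪².

*R is Helly.* Suppose nonzero linear forms v, v′ have product zero in R. Then vv′ = Σ λ_i a_i l_i as polynomials. Setting all a_i to zero, and separately setting x, y, z to zero, shows that one factor involves only the a_i and the other only x, y, z. The l_i are distinct, so comparing coefficients of the a_i gives {v,v′} = {a_i,l_i} for some i.

Hence the annihilator of any element is one of 0, 𝔪², 𝔪, R, or one of the eight ideals I_{a_i}, I_{l_i}. Two of these are incomparable only when both are among the last eight.

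Consider three pairwise intersecting cosets of such ideals. If two of the ideals are comparable, then one coset contains another, and there is a common point. Otherwise the ideals are I_v, I_{v′}, I_{v″} for three of the eight forms a_i, l_i. Any three of these forms are linearly independent.

Pick a point in each pairwise intersection. Modulo 𝔪², the three cyclic differences of these points are multiples of v, v′, v″ that sum to zero. So the points agree modulo 𝔪², and each lies in all three cosets.

*There is no majority polymorphism.* Suppose m is one. It preserves the relation a_i u − a_i u′ = 0, which is congruence modulo I_{l_i}. It also preserves compositions and intersections of these relations. So it preserves congruence modulo

  (I_x + I_y) ∩ (I_z + I_{x+y+z}) = I_{x+y}.

Let e = m(0,x,y). Since x ≡ 0 modulo I_x, we have e ∈ I_x. Likewise e ∈ I_y, so e ∈ 𝔪². Since x ≡ y modulo I_{x+y}, we also have e ≡ x modulo I_{x+y}. This gives x ∈ I_{x+y}, which is false. Theorem 3 completes the proof. ∎
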